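\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calG}{\mathcal{G}}

\title[Chess billiards and a M\"obius characterization of ellipsoids]{Two-pencil chess billiards and \\ a M\"obius characterization of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two points $P$ and $Q$ define a dynamical system on an oval, in which a particle travels along lines that pass alternately through $P$ and through $Q$. Tabachnikov conjectured that an oval is an ellipse if this system is smoothly conjugate to a M\"obius transformation whenever $P$ and $Q$ are both inside the oval, or are both outside it on a line that crosses it.

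We prove this conjecture, and we prove his suggested strengthening in which the points are confined to one line. A single sequence of pairs on that line is enough. The result holds for strictly convex $C^1$ hypersurfaces in every dimension. The proof treats the system as the trajectory of a two-move chess piece and solves the attack equations along that trajectory.

We also show that the smooth conjugacy classes of these maps determine every positively curved oval up to a projective transformation. For analytic positively curved hypersurfaces any infinite set of points on the line detects ellipsoids, while for ovals three points do not.
\end{abstract}

\subjclass[2020]{Primary 37E10, 52A20; Secondary 37C15, 37C83, 52A10, 53A20.}

\keywords{Chess billiards, pencils of lines, trajectories, discrete dynamical system, M\"obius transformation, ellipsoid, rigidity, Mather invariant}

\maketitle

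\section{Introduction}

Birkhoff's conjecture predicts that ellipses can be recognized from the dynamics of their billiards; see \cite{KS,BM}. In \cite{Tab}, Tabachnikov studies the same theme for a simpler system. The lines through a point $P$ pair up the points of an oval $\Gamma$ and so define an involution $f_P$. Two points define a circle map $F_{P,Q}=f_P\circ f_Q$, which is a M\"obius transformation when $\Gamma$ is an ellipse. Tabachnikov proves that an oval is an ellipse if $F_{P,Q}$ is conjugate to a rotation whenever the line $PQ$ misses it. When the line $PQ$ crosses the oval, the map has two fixed points and his argument does not apply. He conjectures that ellipses are again the only ovals for which these maps are all smoothly conjugate to M\"obius transformations \cite[Conjecture~2]{Tab}, and he suggests that it may be enough to let $P$ and $Q$ range over one line. The problem is posed again in the collection \cite{Open} (Tabachnikov's Problem~2, Question~2).

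In this paper we prove the conjecture and its one-line version (Theorem~\ref{thm:main} and Corollary~\ref{cor:conjecture}). Interior points alone suffice, and so do exterior points alone. The proof works in $\bbR^d$ for every $d\geq2$. It needs only a $C^1$ boundary and conjugacies that are differentiable at the two fixed points. We know of no earlier progress on this conjecture.

When $P$ and $Q$ are at infinity, the map $F_{P,Q}$ is known as the chess billiard. It appears in the work of John \cite{John} and Arnol'd \cite{Arnold} on the Dirichlet problem for the wave equation, and in the work of Genin, Khesin, and Tabachnikov \cite{GKT} on Lorentz geometry. Nogueira and Troubetzkoy \cite{NT} study its dynamics. A companion conjecture \cite[Conjecture~7.1]{GKT} concerns the case in which $P$ and $Q$ are at infinity and there are no fixed points; we do not treat it here. Pencils through two finite points are central to the point X-ray problem and the equichordal problem, where Falconer \cite{Falconer} and Rychlik \cite{Rychlik} analyze the dynamics near the line $PQ$.

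The chess billiard also appears in the paper of Hanusa and Mahankali \cite{HM} on chess pieces with two moves. They view the positions of attacking pieces as a trajectory on the boundary of the board, and they find its coordinates by solving the linear attack equations one after another. For two slopes of the same sign on a square board, the trajectories run between two fixed corners at a geometric rate given by the ratio of the slopes \cite[Section~6.1]{HM}. Sending the line $PQ$ to infinity puts us in the same situation on an unbounded board. The attack equations then telescope to an exact series for the linearizing coordinate at each fixed point.

The linearizing coordinates are those of Koenigs \cite{Koenigs}. The transition between them is a classical obstruction to smooth conjugacy, known as the Mather invariant (see \cite{EN}), and Tabachnikov, crediting Lyubich, points to it as the obstruction in this problem \cite[Section~2]{Tab}. What we add is that this transition \emph{converges to the graph of the board} as $P$ and $Q$ approach the two ends of the chord, that is, as the piece degenerates to a rook. For a M\"obius transformation the graph of the transition is a hyperbola, and the conjecture follows.

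The same limit gives more. Theorem~\ref{thm:determination} shows that every positively curved oval is determined, up to a projective transformation, by the smooth conjugacy classes of its maps along one line. Theorem~\ref{thm:analytic} shows that in the analytic case any infinite set of points on the line detects ellipsoids, and Proposition~\ref{prop:three} shows that three points do not.

The paper is arranged as follows. Section~\ref{sec:background} gives the definitions and the conjecture, and Section~\ref{sec:coordinates} introduces coordinates in which the attack equations are linear. In Section~\ref{sec:dynamical} we solve these equations along a trajectory. Section~\ref{sec:limit} takes the limit and proves the characterizations of ellipsoids. We specialize to the plane in Section~\ref{sec:plane} and collect open problems in Section~\ref{sec:open}.

\section{Background}\label{sec:background}

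An \emph{ovaloid} $\Gamma$ is the boundary of a compact, strictly convex body in $\bbR^d$, $d\geq2$, and is assumed to be of class $C^1$. When $d=2$ we call it an \emph{oval}. We regard $\bbR^d$ as a subset of projective space, so lines contain their points at infinity.

A \emph{secant} is a line $\ell$ that meets the interior of the body. It crosses $\Gamma$ at two points $A$ and $B$, its \emph{ends}. The two components of $\ell\setminus\{A,B\}$ are its \emph{sides}; one is inside $\Gamma$ and the other is outside. We write $\Gamma^*=\Gamma\setminus\{A,B\}$.

For $P\in\ell$ and $z\in\Gamma$ with $z\neq P$, let $f_P(z)$ be the second point of $\Gamma$ on the line $Pz$, with $f_P(z)=z$ if this line is tangent to $\Gamma$. For $P\neq A,B$ this is an involution of $\Gamma$ that exchanges $A$ and $B$. It will be useful to allow $P$ to be an end as well.

\begin{lemma}\label{lem:continuity}
The point $f_P(z)$ depends continuously on the pair $(P,z)$, for $z\neq P$. We have $f_A(z)=A$ for $z\neq A$ and $f_P(A)=B$ for $P\neq A$.
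\end{lemma}
\begin{proof}
The line $Pz$ depends continuously on $(P,z)$. If it meets the interior of the body, it crosses $\Gamma$ transversally at two points, and nearby lines cross $\Gamma$ at nearby points. Otherwise it meets the body only at $z$, and by compactness the chords on nearby lines shrink to $z$. The two formulas follow from the definition.
\end{proof}

\begin{definition}
Two distinct points $P$ and $Q$ on the same side of $\ell$ form a \emph{M\"obius pair} if there is a homeomorphism $h:\Gamma\to\bbS^{d-1}$, differentiable at $A$ and $B$ with invertible derivatives, such that $h\circ F_{P,Q}\circ h^{-1}$ is a M\"obius transformation.
\end{definition}

The order of the points does not matter because $F_{Q,P}=F_{P,Q}^{-1}$. The map $h$ may depend on the pair, and any $C^1$ conjugacy qualifies. Some differentiability is needed: on every oval these maps have one attracting and one repelling fixed point and no others, so they are always topologically conjugate to M\"obius transformations.

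\begin{conjecture}[{Tabachnikov \cite[Conjecture~2]{Tab}}]\label{conj:main}
Let $\Gamma$ be a smooth oval. Suppose that $F_{P,Q}$ is $C^\infty$-conjugate to a M\"obius transformation whenever $P$ and $Q$ lie on the same side of a secant. Then $\Gamma$ is an ellipse.
\end{conjecture}

\section{Coordinates along a secant}\label{sec:coordinates}

Fix an ovaloid $\Gamma$ and a secant $\ell$ with ends $A$ and $B$. Let $X$ and $Y$ be affine functions that are positive inside $\Gamma$ and vanish on the tangent hyperplanes at $B$ and at $A$, respectively. Let $Z:\bbR^d\to\bbR^{d-1}$ be an affine map whose zero set is $\ell$. Then $[X:Y:Z]$ are projective coordinates, with $A=[1:0:0]$ and $B=[0:1:0]$. On $\Gamma^*$ we have $X>0$, $Y>0$, and $Z\neq0$, and we define three vectors in $\bbR^{d-1}$:
\[
e=\frac{Z}{|Z|},\qquad u=\frac{X}{|Z|}\,e,\qquad v=\frac{Y}{|Z|}\,e.
\]
Each level set of $e$ is an open arc from $A$ to $B$, cut out by a half-plane bounded by $\ell$. We call these arcs \emph{meridians}.

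Write $\iota(\xi)=\xi/|\xi|^2$ for the inversion of $\bbR^{d-1}\cup\{\infty\}$. The maps
\[
a=\iota u=Z/X\qquad\text{and}\qquad b=\iota v=Z/Y
\]
are $C^1$ charts of $\Gamma$ centered at $A$ and at $B$. Tangency gives $Y/X=o(|a|)$ at $A$ and $X/Y=o(|b|)$ at $B$. Therefore
\begin{equation}\label{eq:ends}
v\to0\text{ and }|u|\to\infty\text{ at }A,\qquad u\to0\text{ and }|v|\to\infty\text{ at }B.
\end{equation}
We set $v(A)=0$ and $u(B)=0$.

For $m\neq0$ let $P_m=[m:-1:0]$, and write $f_m$ for $f_{P_m}$. Positive values of $m$ give the outer side of $\ell$ and negative values give the inner side. The point $P_m$ tends to $A$ as $|m|\to\infty$ and to $B$ as $m\to0$.

\begin{lemma}\label{lem:attack}
For $z\in\Gamma^*$ and $z'=f_m(z)$ we have the \emph{attack equation}
\begin{equation}\label{eq:attack}
u(z)+m\,v(z)=u(z')+m\,v(z').
\end{equation}
Moreover, $e(z')=e(z)$ if $m>0$ and $e(z')=-e(z)$ if $m<0$.
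\end{lemma}
\begin{proof}
The coordinate vector of $z'$ is a nonzero multiple of that of $z$ plus a multiple of $(m,-1,0)$. Hence $X+mY$ and $Z$ change by a common factor, and $u+mv=(X+mY)Z/|Z|^2$ does not change. The chord from $z$ to $z'$ lies in a plane containing $\ell$, and it crosses $\ell$ exactly when $P_m$ is inside $\Gamma$.
\end{proof}

When $d=2$, Equation~\eqref{eq:attack} says that $z$ and $z'$ attack one another along a move of slope $-1/m$ in the $(u,v)$-plane, in the language of \cite{HM}.

\begin{example}\label{ex:ellipsoid}
If $\Gamma$ is an ellipsoid, we can choose $Z$ so that its equation is $XY=|Z|^2$. Then $v=\iota u$, and $f_m$ is the map $u\mapsto m\,\iota u$. The composition $f_n\circ f_m$ is $u\mapsto (n/m)u$, so every pair of points on the same side of $\ell$ is a M\"obius pair.

Conversely, suppose that an ovaloid satisfies
\begin{equation}\label{eq:quadric}
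|u|\,|v|=q(e)\quad\text{on }\Gamma^*
\end{equation}
for some quadratic form $q$. Then $q$ is positive definite and $\Gamma$ is the quadric $XY=q(Z)$. Since $\Gamma$ is bounded, it is an ellipsoid.
\end{example}

\begin{remark}\label{rem:swap}
Exchanging the names of $A$ and $B$ exchanges $u$ and $v$ and replaces $m$ by $1/m$. Every statement about one end therefore has a counterpart at the other.
\end{remark}

\section{The discrete dynamical system for two pencils}\label{sec:dynamical}

Throughout this section $m$ and $n$ are nonzero and have the same sign, and $|m|>|n|$. We put
\[
\Lambda=m/n>1\qquad\text{and}\qquad F=f_n\circ f_m.
\]
The \emph{trajectory} of $z\in\Gamma^*$ is the sequence $[z_0,z_1,z_2,\ldots]$ with $z_0=z$, $z_{2k+1}=f_m(z_{2k})$, and $z_{2k+2}=f_n(z_{2k+1})$. We abbreviate $u_k=u(z_k)$ and $v_k=v(z_k)$.

Two consecutive attack equations read $u_0+mv_0=u_1+mv_1$ and $u_1+nv_1=u_2+nv_2$. Eliminating $u_1$ gives
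\begin{equation}\label{eq:step}
v_2+\frac{u_2}{m}=\Lambda\Big(v_0+\frac{u_0}{m}\Big)-(\Lambda-1)\Big(v_1+\frac{u_2}{m}\Big).
\end{equation}

\begin{proposition}\label{prop:series}
For every $z\in\Gamma^*$ we have $F^k(z)\to B$ and $F^{-k}(z)\to A$ as $k\to\infty$. The limits
\[
V(z)=\lim_{k\to\infty}\Lambda^{-k}v(F^kz)\qquad\text{and}\qquad U(z)=\lim_{k\to\infty}\Lambda^{-k}u(F^{-k}z)
\]
exist and are positive multiples of $e(z)$, and
\begin{equation}\label{eq:series}
V(z)=v_0+\frac{u_0}{m}-\Big(1-\frac1\Lambda\Big)\sum_{k\geq0}\Lambda^{-k}\Big(v_{2k+1}+\frac{u_{2k+2}}{m}\Big).
\end{equation}
Furthermore, $V=v+O(1)$ near $B$, $U=u+O(1)$ near $A$, and
\begin{equation}\label{eq:equivariance}
V\circ F=\Lambda V,\qquad U\circ F=\Lambda^{-1}U,\qquad U=n\,V\circ f_n.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:attack}, $F$ maps each meridian to itself, and it fixes $A$ and $B$. It has no other fixed point. Indeed, if $f_m(z)=f_n(z)$ with $z\in\Gamma^*$, then both equal $z$, since the lines $P_mz$ and $P_nz$ meet only at $z$. Both lines are then tangent to $\Gamma$, so the tangent hyperplane at $z$ contains $\ell$. This is impossible for a secant.

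When $z_0$ is near $B$, the point $z_1$ is near $A$ and $z_2$ is near $B$. By \eqref{eq:ends}, the vectors $u_0$, $v_1$, and $u_2$ are then bounded, and \eqref{eq:step} gives
\begin{equation}\label{eq:nearB}
v\circ F=\Lambda v+O(1)\quad\text{near }B.
\end{equation}
So for large $R$ the set $N=\{|v|>R\}$ is mapped into itself, and its points converge to $B$. On each meridian $F$ is an increasing homeomorphism without fixed points. Hence all its points converge to $B$ in forward time and to $A$ in backward time.

Apply \eqref{eq:step} to $z_{2k}$, multiply by $\Lambda^{-k-1}$, and sum over $k$. Because $v_{2k+1}\to0$ and $u_{2k}\to0$, the sum converges, which shows that $V(z)$ exists and is given by \eqref{eq:series}. The definition gives $V\circ F=\Lambda V$. On $N$ the terms in parentheses in the sum are uniformly bounded, so $V=v+O(1)$ there. In particular $V$ is nonzero near $B$, and hence everywhere on $\Gamma^*$. It is a limit of positive multiples of $e(z)$, so it is one itself. The statements about $U$ follow by Remark~\ref{rem:swap}.

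Finally, $F^{-k}(z)=f_n(w)$ for $w=F^k(f_nz)$. As $w\to B$, the attack equation gives $u(f_nw)=n\,v(w)+o(1)$. Multiplying by $\Lambda^{-k}$ yields $U(z)=nV(f_nz)$.
\end{proof}

Since $|\iota\xi-\iota\eta|=|\xi-\eta|/(|\xi||\eta|)$, the estimates near $B$ can be restated in the chart $b$ as
\begin{equation}\label{eq:chart}
b\circ F=\Lambda^{-1}b+O(|b|^2)\qquad\text{and}\qquad\iota V=b+O(|b|^2).
\end{equation}
Thus $\iota V$ is the Koenigs coordinate at $B$. The next lemma is the usual uniqueness property of that coordinate.

\begin{lemma}\label{lem:unique}
Let $H:\Gamma^*\to\bbR^{d-1}$ satisfy $H\circ F=M\circ H$ for a linear map $M$. Suppose that $H=Db+o(|b|)$ at $B$ for an invertible linear map $D$. Then $H=D\,\iota V$. The same statement holds at $A$ with $F^{-1}$, $a$, and $U$ in place of $F$, $b$, and $V$.
\end{lemma}
\begin{proof}
Comparing first-order terms at $B$ using \eqref{eq:chart} gives $MD=\Lambda^{-1}D$, so $M$ is multiplication by $\Lambda^{-1}$. Therefore $H(z)=\Lambda^kH(F^kz)$ for all $k$. The right side tends to $D\,\iota V(z)$, because $\Lambda^kb(F^kz)\to\iota V(z)$.
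\end{proof}

\begin{definition}
The \emph{weight} of $z\in\Gamma^*$ for the pair $\{P_m,P_n\}$ is
\begin{equation}\label{eq:weight}
W(z)=|U(z)|\,|V(z)|=n\,\langle V(f_nz),V(z)\rangle.
\end{equation}
The pair is \emph{balanced} if $W=q(e)$ on $\Gamma^*$ for some quadratic form $q$.
\end{definition}

By \eqref{eq:equivariance} the weight is constant along each trajectory, and it is unchanged by the exchange in Remark~\ref{rem:swap}. In the plane, a pair is balanced exactly when all trajectories have the same weight.

\begin{proposition}\label{prop:balanced}
Every M\"obius pair is balanced.
\end{proposition}
\begin{proof}
Let $h$ conjugate $F$ to a M\"obius transformation $M$. Identify the sphere with $\bbR^{d-1}\cup\{\infty\}$ so that $h(B)=0$ and $h(A)=\infty$. Then $M$ fixes $0$ and $\infty$, so $M$ and $\iota M^{-1}\iota$ are linear. Lemma~\ref{lem:unique}, applied to $h$ at $B$ and to $\iota h$ at $A$, gives invertible linear maps $D$ and $E$ with
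\[
h=\frac{De}{|V|}\qquad\text{and}\qquad\iota h=\frac{Ee}{|U|}.
\]
Inverting the first formula and comparing it with the second, we obtain $W\,De=|De|^2\,Ee$. Every unit vector occurs as a value of $e$, so every vector is an eigenvector of $D^{-1}E$. Hence $E=cD$ for a scalar $c$, and $W=c\,|De|^2$.
\end{proof}

\section{Trajectories of pairs near the ends}\label{sec:limit}

We now let the pair vary. Given a sequence of pairs $(m_j,n_j)$ as in Section~\ref{sec:dynamical}, we write $U_j$, $V_j$, and $W_j$ for the associated functions.

\subsection{The limit of the linearizing coordinates}
When $P_m$ is close to $A$, a trajectory leaves the middle of the board in one move and never comes back.

\begin{lemma}\label{lem:alternate}
Suppose that $|m_j|\to\infty$ and that $(n_j)$ is bounded. For every sufficiently small $\varepsilon>0$, the following hold for all large $j$.
\begin{enumerate}
\item If $|v_0|\geq\varepsilon$, then $|v_1|<\varepsilon$.
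\item If $|v_1|<\varepsilon$, then $|v_{2k+1}|<\varepsilon$ and $|u_{2k+2}|<1$ for all $k\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_A=\{|v|<\varepsilon\}$ and $N_B=\{|u|<1\}$. These are open neighborhoods of $A$ and $B$, and $N_A$ shrinks to $A$ as $\varepsilon\to0$. The points $P_{n_j}$ lie in a compact subset of $\ell\setminus\{A\}$. By Lemma~\ref{lem:continuity}, for small $\varepsilon$ we have $f_{n_j}(N_A)\subseteq N_B$ for all $j$. We may also assume that $N_A$ and $N_B$ are disjoint.

The map $f_A$ sends the compact set $\Gamma\setminus N_A$ to $A$. By Lemma~\ref{lem:continuity} again, $f_{m_j}(\Gamma\setminus N_A)\subseteq N_A$ for large $j$. This is (1), and it gives $f_{m_j}(N_B)\subseteq N_A$. A trajectory with $z_1\in N_A$ therefore alternates between $N_A$ and $N_B$, which is (2).
\end{proof}

\begin{proposition}\label{prop:limit}
If $|m_j|\to\infty$ and $(n_j)$ is bounded, then $V_j\to v$ pointwise on $\Gamma^*$. If in addition $n_j\to0$, then $U_j\to u$ pointwise on $\Gamma^*$.
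\end{proposition}
\begin{proof}
Fix $z\in\Gamma^*$ and a small $\varepsilon<|v(z)|$. The coefficients $(1-\Lambda^{-1})\Lambda^{-k}$ in \eqref{eq:series} are positive and sum to $1$. So Lemma~\ref{lem:alternate} gives
\[
|V_j(z)-v(z)|\leq\frac{|u(z)|+1}{|m_j|}+\varepsilon
\]
for large $j$. This proves the first claim. The second follows by Remark~\ref{rem:swap}, which replaces $(m_j,n_j)$ by $(1/n_j,1/m_j)$.
\end{proof}

\subsection{The characterization of ellipsoids}
We can now read off the shape of $\Gamma$ from the weights.

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\bbR^d$ be an ovaloid and let $I$ be one side of a secant with ends $A$ and $B$. Then $\Gamma$ is an ellipsoid if either of the following conditions holds.
\begin{enumerate}
\item There are sequences $P_j\to A$ and $Q_j\to B$ in $I$ such that every $\{P_j,Q_j\}$ is a M\"obius pair.
\item There are two distinct points $Q,Q'\in I$ and a sequence $P_j\to A$ in $I$ such that every $\{P_j,Q\}$ and every $\{P_j,Q'\}$ is a M\"obius pair.
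\end{enumerate}
The conclusion also holds if these pairs are only assumed to be balanced.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:balanced} it suffices to treat balanced pairs. We will use that a pointwise limit of quadratic forms is a quadratic form.

Under (1), Proposition~\ref{prop:limit} gives $W_j\to|u||v|$ on $\Gamma^*$. Each $W_j$ is a quadratic form in $e$, so \eqref{eq:quadric} holds and $\Gamma$ is an ellipsoid.

Under (2), write $Q=P_n$ and $Q'=P_{n'}$. Passing to the limit in the last expression in \eqref{eq:weight} gives a quadratic form $q$ with
\[
n\,\langle v(f_nz),v(z)\rangle=q(e(z))\quad\text{for all }z\in\Gamma^*.
\]
In the same way we get a form $q'$ for $n'$. Fix a unit vector $e_0$, and let $C$ be the union of the two meridians $e=\pm e_0$. This set is invariant under $f_n$ and $f_{n'}$. On $C$ write $u=xe_0$ and $v=ye_0$ with real $x$ and $y$, and put $K=q(e_0)$ and $K'=q'(e_0)$.

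If $f_n$ sends the point $(x,y)$ of $C$ to $(\tilde x,\tilde y)$, then $ny\tilde y=K$ and $x+ny=\tilde x+n\tilde y$. Consequently
\[
x-K/y=\tilde x-K/\tilde y.
\]
By \eqref{eq:ends}, the function $x-K/y$ tends to $0$ at $B$. It is invariant under $f_n$, which exchanges the ends, so it tends to $0$ at $A$ as well. The same is true of $x-K'/y$. Since $y\to0$ at $A$, we conclude that $K=K'$.

The function $x-K/y$ is therefore invariant under both $f_n$ and $f_{n'}$. By Proposition~\ref{prop:series}, every orbit of $f_{n'}\circ f_n$ in $C$ converges to an end, so this function vanishes on $C$. Thus $|u||v|=xy=q(e_0)$ on $C$. As $e_0$ was arbitrary, \eqref{eq:quadric} holds.
\end{proof}

\begin{corollary}\label{cor:conjecture}
Conjecture~\ref{conj:main} is true. It remains true when $P$ and $Q$ are confined to one side of one secant.
\end{corollary}
\begin{proof}
Condition (1) of Theorem~\ref{thm:main} holds for any sequences in that side that tend to its two ends.
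\end{proof}

\subsection{Analytic ovaloids}
For an analytic ovaloid, the points do not have to approach an end.

\begin{theorem}\label{thm:analytic}
Let $\Gamma$ be a real-analytic ovaloid whose principal curvatures are positive, and let $S$ be an infinite subset of one side of a secant. If every two points of $S$ form a M\"obius pair, then $\Gamma$ is an ellipsoid.
\end{theorem}
\begin{proof}
If $S$ accumulates at an end, apply Theorem~\ref{thm:main}(2). Otherwise $S$ accumulates at some $P_{m_*}$. At least two points $P_n$ and $P_{n'}$ of $S$ lie strictly between $P_{m_*}$ and the same end. By Remark~\ref{rem:swap} we may assume that this end is $B$, so that $|n|,|n'|<|m_*|$.

We claim that for fixed $z$ and $n$, the vector $V(z)$ is an analytic function of $m$ on the interval $m/n>1$. First, $f_m(z)$ is analytic in $(m,z)$. To see this, let $\phi$ be an analytic defining function of $\Gamma$ and let $w$ be the direction from $z$ to $P_m$. Then $f_m(z)=z+tw$, where $t$ solves $\phi(z+tw)/t=0$. This root is simple, by transversality if $t\neq0$ and by positive curvature if $t=0$.

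Now fix $m_0$. In the chart $b$, the map $F$ extends holomorphically to a complex neighborhood of $(b,m)=(0,m_0)$, where it has the form $\Lambda^{-1}b+O(|b|^2)$. On a small enough neighborhood, $|F(b)|\leq\theta|b|$ for a constant $\theta<1$ with $\theta^2\sup|\Lambda|<1$. Consecutive terms of the sequence $\Lambda^kF^k(b)$ then differ by $O((\theta^2\sup|\Lambda|)^k)$, so its limit $\iota V$ is analytic in $(b,m)$. Any $z\in\Gamma^*$ enters this neighborhood after a fixed number of iterations, for all $m$ near $m_0$. Together with \eqref{eq:equivariance}, this proves the claim.

By \eqref{eq:weight}, $W(z)$ is analytic in $m$ too. The functions $q(e)$ form a finite-dimensional space of functions on $\Gamma^*$. Membership in this space is expressed by linear relations that each involve finitely many values. These relations hold for $W$ on a set of parameters that accumulates at $m_*$, so they hold on the whole interval. Hence $\{P_m,P_n\}$ is balanced whenever $m/n>1$, and likewise for $n'$. Theorem~\ref{thm:main}(2) now applies.
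\end{proof}

\section{Ovals in the plane}\label{sec:plane}

We now take $d=2$ and write $x=u=X/Z$ and $y=v=Y/Z$. The function $x$ is a homeomorphism from $\Gamma\setminus\{A\}$ to $\bbR$, because its level sets are the lines through $B$. The curve $\Gamma^*$ is the graph of $y$ over $\bbR\setminus\{0\}$.

\subsection{Arbitrary ovals}
Theorem~\ref{thm:main} compares an oval with an ellipse. Comparing two arbitrary ovals takes more care, because a conjugacy could carry the middle of one oval toward an end of the other. We need a uniform version of Proposition~\ref{prop:limit}.

In this subsection $\Gamma$ is of class $C^2$ and has positive curvature. Define positive functions on $\Gamma^*$ by
\[
\mu=xy\qquad\text{and}\qquad\kappa=-x^2\,\frac{dy}{dx}.
\]

\begin{lemma}\label{lem:chord}
The functions $\mu$ and $\kappa$ extend to positive continuous functions on $\Gamma$, and $\mu(A)=\kappa(A)$. For $z\in\Gamma^*$ and $m\neq0$,
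\begin{equation}\label{eq:chord}
x(z)\,x(f_mz)=m\,\kappa(w)
\end{equation}
for some point $w$ on the arc of $\Gamma\setminus\{B\}$ between $z$ and $f_m(z)$.
\end{lemma}
\begin{proof}
Near $A$ we have $Y/X=g(a)$, where $a=1/x$, $g(0)=g'(0)=0$, and $g''(0)>0$. Then $y=g(a)/a$. Both $\mu=g(a)/a^2$ and $\kappa=dy/da$ tend to $g''(0)/2$. At $B$, the same computation shows that $\mu$ and $-y^2\,dx/dy$ have positive limits, and $\kappa=\mu^2/(-y^2\,dx/dy)$.

In particular, $y$ is a $C^1$ function of $a\in\bbR$ with derivative $\kappa$. If $f_m$ sends $(x,y)$ to a different point $(\tilde x,\tilde y)$, the attack equation and the mean value theorem give
\[
\frac{\tilde x-x}{m}=y-\tilde y=\kappa(w)\Big(\frac1x-\frac1{\tilde x}\Big),
\]
which is \eqref{eq:chord}. If $f_m(z)=z$, then $dy/dx=-1/m$ at $z$, and \eqref{eq:chord} holds with $w=z$.
\end{proof}

Fix $0<c<1<C$ with $c\leq\mu,\kappa\leq C$. Let $\calG$ be the group generated by $f_m$ and $f_n$, and for $\lambda\geq1$ put
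\[
J_\lambda=\big\{z\in\Gamma^*:\ \lambda^{-1}\sqrt{|n|}\leq|x(z)|\leq\lambda\sqrt{|m|}\big\}.
\]
Since $c\leq xy\leq C$, exchanging $A$ and $B$ changes this family of sets only by a bounded factor in $\lambda$.

\begin{lemma}\label{lem:uniform}
Let $|m|\to\infty$ and $n\to0$, with $m$ and $n$ of the same sign.
\begin{enumerate}
\item For each fixed $\lambda$, we have $V/y\to1$ and $U/x\to1$ uniformly on $J_\lambda$.
\item There is a constant $\lambda_0$ such that, eventually, every orbit of $\calG$ in $\Gamma^*$ meets $J_{\lambda_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), by symmetry it suffices to treat $V$. Let $z=(x,y)\in J_\lambda$ and $z_1=f_m(z)=(x_1,y_1)$. By \eqref{eq:chord}, $|x_1|\geq c\sqrt{|m|}/\lambda$, so $z_1\to A$ uniformly. Apply Lemma~\ref{lem:alternate}(2) to the series \eqref{eq:series}. Since $\Lambda^{-1}\leq1/|m|$ once $|n|\leq 1$, we get
\[
V(z)=y+\frac xm-y_1+O\Big(\frac1{|m|}\Big).
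\]
The error term is $o(|y|)$, because $|y|\geq c/(\lambda\sqrt{|m|})$. Using \eqref{eq:chord} and $y_1=\mu(z_1)/x_1$, we find
\[
\frac{x/m-y_1}{y}=\frac{x^2}{m\,\mu(z)}\Big(1-\frac{\mu(z_1)}{\kappa(w)}\Big).
\]
Both factors on the right are bounded on $J_\lambda$. Where $|x|\leq|m|^{1/4}$, the first factor tends to $0$ uniformly. Where $|x|\geq|m|^{1/4}$, the points $z$, $z_1$, and $w$ all tend to $A$, so the second factor does. This proves (1).

For (2), let $\lambda_0^2=\max(C,1/c)$ and assume that $c|m|>1>C|n|$. An orbit accumulates only at $A$ and $B$, so it has a point $z$ that minimizes $\big|\log|x|\big|$. Write $x=x(z)$. If $|x|>\lambda_0\sqrt{|m|}$, then \eqref{eq:chord} gives $1/|x|<|x(f_mz)|<|x|$. If $|x|<\lambda_0^{-1}\sqrt{|n|}$, it gives $|x|<|x(f_nz)|<1/|x|$. Both contradict minimality.
\end{proof}

\begin{theorem}\label{thm:determination}
Let $\Gamma$ and $\Gamma'$ be $C^2$ ovals of positive curvature, and let $I$ and $I'$ be sides of secants of $\Gamma$ and $\Gamma'$. Suppose that $P\mapsto P'$ is a homeomorphism from $I$ to $I'$ with the following property. For all distinct $P,Q\in I$, the map $F_{P,Q}$ of $\Gamma$ is conjugate to the map $F_{P',Q'}$ of $\Gamma'$ by a homeomorphism that has nonzero derivatives at the two fixed points. Then $\Gamma'$ is the image of $\Gamma$ under a projective transformation.
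\end{theorem}
\begin{proof}
We use primes for the objects attached to $\Gamma'$. If $\mu$ and $\mu'$ are both constant, then both ovals are ellipses and we are done. The hypothesis is symmetric, so we may assume that there are points $z^1,z^2\in\Gamma^*$ with $\mu(z^1)\neq\mu(z^2)$.

Choose $P_j\to A$ and $Q_j\to B$ in $I$, and name the ends of $I'$ so that $P_j'\to A'$ and $Q_j'\to B'$. Let $h_j$ be the corresponding conjugacy. It sends the attracting fixed point $B$ to $B'$, and it sends $A$ to $A'$. By \eqref{eq:equivariance} and \eqref{eq:chart}, Lemma~\ref{lem:unique} applies to $1/(V_j'\circ h_j)$ at $B$, and similarly to $1/(U_j'\circ h_j)$ at $A$. So $U_j'\circ h_j$ and $V_j'\circ h_j$ are constant multiples of $U_j$ and $V_j$.

By Lemma~\ref{lem:uniform}(2), we can choose $g_j\in\calG_j'$ so that the map $k_j=g_j\circ h_j$ sends $z^1$ into $J'_{\lambda_0}$. By \eqref{eq:equivariance}, each element of $\calG_j'$ multiplies $U_j'$ and $V_j'$ by constants, possibly after exchanging them. Pass to a subsequence and, if necessary, exchange the names of $A'$ and $B'$ and enlarge $\lambda_0$. We then have nonzero constants $\alpha_j$ and $\beta_j$ with
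\[
U_j'\circ k_j=\alpha_jU_j\qquad\text{and}\qquad V_j'\circ k_j=\beta_jV_j.
\]

Fix $z\in\Gamma^*$. By Proposition~\ref{prop:limit}, the ratio $U_j'(k_jz)/U_j'(k_jz^1)$ tends to $x(z)/x(z^1)$, which is finite and nonzero. On each meridian $|U_j'|$ is a nondecreasing function of $|x'|$, being a limit of increasing functions. Apply Lemma~\ref{lem:uniform}(1) at $k_j(z^1)$ and at the endpoints of $J'_\lambda$. It follows that $k_j(z)\in J'_\lambda$ for all large $j$, provided that $\lambda$ is large enough in terms of $z$. Lemma~\ref{lem:uniform}(1) now gives
\begin{equation}\label{eq:scaling}
x'(k_jz)=(1+o(1))\,\alpha_j\,x(z)\qquad\text{and}\qquad y'(k_jz)=(1+o(1))\,\beta_j\,y(z).
\end{equation}
In particular,
\[
\frac{\mu'(k_jz^1)}{\mu'(k_jz^2)}\longrightarrow\frac{\mu(z^1)}{\mu(z^2)}\neq1.
\]
If $|\alpha_j|$ tended to $0$ or $\infty$ along a subsequence, then $k_j(z^1)$ and $k_j(z^2)$ would tend to the same end of $\Gamma'$, and this ratio would tend to $1$. So $|\alpha_j|$ is bounded away from $0$ and $\infty$. The same holds for $|\beta_j|$, because it holds for $\mu'$.

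Along a subsequence, $\alpha_j\to\alpha\neq0$ and $\beta_j\to\beta\neq0$. By \eqref{eq:scaling}, the projective transformation $(x,y)\mapsto(\alpha x,\beta y)$ maps $\Gamma^*$ into $\Gamma'^*$. Both curves are graphs over $\bbR\setminus\{0\}$, so it maps $\Gamma$ onto $\Gamma'$.
\end{proof}

\subsection{Three points on a secant}
The set $S$ in Theorem~\ref{thm:analytic} cannot be replaced by a set of three points. This fails even if one conjugacy is required to serve for all three pairs.

\begin{proposition}\label{prop:three}
Given an ellipse and three points on one side of a secant, there are real-analytic ovals of positive curvature, arbitrarily close to the ellipse, that are not ellipses and for which every two of the three points form a M\"obius pair.
\end{proposition}
\begin{proof}
Write the ellipse as $(x,y)=(\xi,1/\xi)$, where $\xi\in\bbR\cup\{\infty\}$, and let the points have parameters $m_1$, $m_2$, and $m_3$. Put $\sigma=|m_1m_2m_3|$ and
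\[
\phi_i(\xi)=\frac{m_i^2\xi^2-\sigma}{m_i^2\xi^2+\sigma},\qquad\psi_i=\frac{\phi_j-\phi_k}{m_j-m_k},
\]
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Since $m_i^2m_j^2m_k^2=\sigma^2$, the substitution $\xi\mapsto m_i/\xi$ sends $\phi_j$ to $-\phi_k$ and $\phi_k$ to $-\phi_j$. It therefore preserves $\psi_i$.

We have $\sum_i(m_j-m_k)\psi_i=0$. Hence there are functions $r$ and $s$ with $\psi_i=r+m_is$ for $i=1,2,3$. They are even rational functions without real poles, and they vanish at $0$ and $\infty$. Define a curve $\Gamma_\varepsilon$ by
\[
x=\xi+\varepsilon r(\xi),\qquad y=1/\xi+\varepsilon s(\xi).
\]
Its homogeneous coordinates are $[\xi^2+\varepsilon\xi r:1+\varepsilon\xi s:\xi]$. After division by $\xi^2$ they are analytic at $\xi=\infty$ as well. So for small $\varepsilon\neq0$ the curve $\Gamma_\varepsilon$ is an analytic oval of positive curvature, tangent to the ellipse at $A$ and $B$.

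On $\Gamma_\varepsilon$, the function $x+m_iy=\xi+m_i/\xi+\varepsilon\psi_i$ is invariant under $\xi\mapsto m_i/\xi$. A line meets an oval at most twice, so $f_{m_i}$ is this involution. Thus all three pairs are M\"obius pairs.

Suppose that $\Gamma_\varepsilon$ were an ellipse. By the tangencies at $A$ and $B$, the function
\[
xy=1+\varepsilon(\xi s+r/\xi)+\varepsilon^2rs
\]
would be constant. Its odd part would vanish, so $r=-\xi^2s$ and $\psi_i=(m_i-\xi^2)s$. The numbers $m_i^2$ are distinct, so where $\xi^2=-\sigma/m_i^2$ the function $\psi_j$ has a pole and $\psi_i$ does not. This forces $m_i=-\sigma/m_i^2$ for each $i$. Then $m_1=m_2=m_3$, a contradiction.
\end{proof}

\section{Open Questions}\label{sec:open}

\subsection{Smaller sets of points}
Theorem~\ref{thm:main} uses points that approach an end of the secant, and Theorem~\ref{thm:analytic} trades this assumption for analyticity. We do not know whether both can be dropped.

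\begin{question}
Let $\Gamma$ be a smooth oval, and suppose that all pairs in some closed subinterval of one side of a secant are M\"obius pairs. Must $\Gamma$ be an ellipse?
\end{question}

Proposition~\ref{prop:three} leaves a gap between three points and infinitely many.

\begin{question}
Is there a finite set of points on a secant whose pairs are all M\"obius pairs only when the oval is an ellipse?
\end{question}

\subsection{Higher dimensions}
Theorem~\ref{thm:main} holds in every dimension, but we have proved Theorem~\ref{thm:determination} only in the plane.

\begin{question}
For $d\geq3$, do the smooth conjugacy classes of the maps $F_{P,Q}$ along one secant determine every positively curved ovaloid in $\bbR^d$ up to a projective transformation?
\end{question}

\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I. Arnol'd, Small denominators. I. Mappings of the circle onto itself, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{25} (1961), 21--86.

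\bibitem{Open}
M.~Bialy, C.~Fierobe, A.~Glutsyuk, M.~Levi, A.~Plakhov, and S.~Tabachnikov, Open problems on billiards and geometric optics, \emph{Arnold Math. J.} \textbf{8} (2022); arXiv:2110.10750.

\bibitem{BM}
M.~Bialy and A.~E. Mironov, The Birkhoff--Poritsky conjecture for centrally-symmetric billiard tables, \emph{Ann. of Math. (2)} \textbf{196} (2022), 389--413.

\bibitem{EN}
H.~Eynard-Bontemps and A.~Navas, Mather invariant, distortion, and conjugates for diffeomorphisms of the interval, \emph{J. Funct. Anal.} \textbf{281} (2021).

\bibitem{Falconer}
K.~J. Falconer, Hammer's X-ray problem and the stable manifold theorem, \emph{J. London Math. Soc. (2)} \textbf{28} (1983), 149--160.

\bibitem{GKT}
D.~Genin, B.~Khesin, and S.~Tabachnikov, Geodesics on an ellipsoid in Minkowski space, \emph{Enseign. Math. (2)} \textbf{53} (2007), 307--331; arXiv:0705.0188.

\bibitem{HM}
C.~R.~H. Hanusa and A.~V. Mahankali, A billiards-like dynamical system for attacking chess pieces, \emph{European J. Combin.} \textbf{95} (2021); arXiv:1901.01917.

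\bibitem{John}
F.~John, The Dirichlet problem for a hyperbolic equation, \emph{Amer. J. Math.} \textbf{63} (1941), 141--154.

\bibitem{KS}
V.~Kaloshin and A.~Sorrentino, On the local Birkhoff conjecture for convex billiards, \emph{Ann. of Math. (2)} \textbf{188} (2018), 315--380.

\bibitem{Koenigs}
G.~Koenigs, Recherches sur les int\'egrales de certaines \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup. (3)} \textbf{1} (1884), Suppl., 3--41.

\bibitem{NT}
A.~Nogueira and S.~Troubetzkoy, Chess billiards, arXiv:2007.14773.

\bibitem{Rychlik}
M.~R. Rychlik, A complete solution to the equichordal point problem of Fujiwara, Blaschke, Rothe and Weizenb\"ock, \emph{Invent. Math.} \textbf{129} (1997), 141--212.

\bibitem{Tab}
S.~Tabachnikov, Remarks on rigidity properties of conics, \emph{Regul. Chaotic Dyn.} \textbf{27} (2022), 18--23; arXiv:2110.08909.

\end{thebibliography}

\end{document}
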